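\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fa}{\mathfrak{a}} \newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\F}{\mathbb{F}}    \newcommand{\ttau}{\tilde{\tau}}
\DeclareMathOperator{\Ann}{Ann} \DeclareMathOperator{\Hom}{Hom}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section] \newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition} \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition} \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark} \newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[On Skoda's theorem for test ideals]
{On Skoda's theorem for test ideals, without duality or test elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hara and Takagi showed that $\tau(\fa^l\fb^t)=\tau(\fa^{l-1}\fb^t)\fa$
when $\fa$ has a reduction with $l$ generators, both in complete local
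rings and, under their condition $(*)$, in F-finite local rings. We derive
both cases from the definitions by means of one explicit module
(Lemma \ref{key}). The proof uses no Matlis duality, no maps
$R^{1/p^e}\to R$ and no existence theorem for test elements. The same method
also recovers their description of the test ideal by such maps.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a reduced Noetherian ring of characteristic $p>0$. Building on
the tight closure theory of Hochster and Huneke \cite{HH1}, Hara and Yoshida
\cite{HY} attached to an ideal $\fa$ and an exponent $t\ge 0$ a test ideal
$\tau(\fa^t)$, which behaves much like a multiplier ideal. A basic instance
is the counterpart, due to Hara and Takagi \cite{HT}, of Skoda's theorem in
the form given by Lipman \cite{Li}. It says that
$$\tau(\fa^l\fb^t)=\tau(\fa^{l-1}\fb^t)\fa$$
if $\fa$ and $\fb$ have positive height and $\fa$ has a reduction with $l$
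generators. Here $R$ is either a complete local ring
\cite[Theorem 4.1]{HT}, or an F-finite local ring in which the two test
ideals agree with their non-finitistic versions $\ttau$
\cite[Theorem 4.2]{HT}.

The formula comes from a pigeonhole comparison of ordinary and Frobenius
powers. The work lies in passing from this comparison, which concerns tight
closures, to their annihilators. In the complete case, \cite{HT} does this by
Matlis duality. In the F-finite case, it uses duality to write $\ttau$ as a
sum of images of maps $R^{1/p^e}\to R$ \cite[Lemma 2.1]{HT}, and it needs the
existence of test elements \cite{HH2}, \cite{HY}, which rests in turn on the
strong F-regularity of F-finite regular rings. Later accounts such as
\cite{Bl} and \cite{ST1} define $\ttau$ as the smallest ideal of positive
height compatible with these maps. The formula is then a short computation,
but the same two ingredients are used to show that this ideal exists and is
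the one defined by tight closure. For regular rings, see also the proof in
\cite[Proposition 2.25]{BMS} and the geometric proof in \cite{ST2}.

In this paper we remove both ingredients. Suppose that
$\fa=(a_1,\dots,a_l)$, and let $w$ be an element of the
$\fa^{l-1}\fb^t$-tight closure of zero in some module. Take $l$ independent
copies $w_1,\dots,w_l$ of $w$ and adjoin an element $z$ with $a_iz=w_i$.
Then $z$ is in the $\fa^l\fb^t$-tight closure of zero, and the defining
equations show that
$$\Ann(z)=\Ann(w)\fa$$
(Lemma \ref{key}). So we only have to make $\Ann(w)$ small. Over a complete
local ring, finite direct sums do this up to any power of the maximal ideal
(Theorem \ref{complete}). Over an F-finite ring, one direct product does it
exactly (Theorem \ref{finite}), and the ring need not be local. Beyond
elementary module theory, we use only Krull's intersection theorem and the
fact that tensoring with a finitely presented module commutes with direct
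products. The saving is greatest in the F-finite case, since the proof in
\cite{HT} of the complete case is short once duality is granted. Section 4,
which is not needed for Skoda's theorem, treats \cite[Lemma 2.1]{HT} by the
same method.

Several of the ideas are borrowed. The pigeonhole step is the one in
\cite[Theorem 4.1]{HT}, and goes back to \cite[Theorem 5.4]{HH1} and
\cite[Theorem 2.1]{HY}. Adjoining elements to a module in order to solve
equations is the idea of Hochster's modifications \cite{Ho}. The limit
argument in Theorem \ref{complete} is that of Chevalley's lemma \cite{Ch},
and products of modules with a Frobenius action appear in Sharp's work on
test elements \cite{Sh}. What we have not seen elsewhere is the use of the
module of Lemma \ref{key} to prove Skoda's theorem, and the observation that
the theorem does not depend on the existence of test elements.

\section{Preliminaries}

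Throughout, $R$ is a reduced Noetherian commutative ring of characteristic
$p>0$, and $R^\circ$ is the complement of the union of its minimal primes.
An ideal has positive height exactly when it meets $R^\circ$. The letter $q$
stands for $p^e$. We call $R$ \emph{F-finite} when $R^{1/p}$ is a finite
$R$-module.

For an $R$-module $M$, put $\F^e(M)=R^{1/q}\otimes_RM$, where $x\in R$ acts as
multiplication by $x^{1/q}$. For $z\in M$, put $z^q=1\otimes z$. Then
$(az)^q=a^qz^q$ for $a\in R$, and $(z^q)^{q'}=z^{qq'}$ under the
identification $\F^{e'}(\F^e(M))=\F^{e+e'}(M)$. A homomorphism
$f\colon M\to N$ induces a homomorphism $\F^e(M)\to\F^e(N)$ sending $z^q$ to
$f(z)^q$. Let $E$ be the direct sum of the injective envelopes of the fields
$R/\fm$, for $\fm$ maximal.

We fix ideals $\fa,\fb$ meeting $R^\circ$, a rational number $t\ge0$ and an
integer $l\ge1$.

\begin{dfn}[\cite{HY}, \cite{HT}]\label{def}
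Let $k\ge0$ be an integer. An element $z$ of an $R$-module $M$ lies in
$0_M^{*\fa^k\fb^t}$ if, for some $d\in R^\circ$,
$$d\,\fa^{kq}\fb^{\lceil tq\rceil}z^q=0\quad\text{for all }q\gg0.$$
For brevity we then call $z$ a \emph{$k$-relation}. The ideal
$\tau_k=\tau(\fa^k\fb^t)$ is the annihilator of all $k$-relations in finitely
generated modules, and $\ttau_k=\ttau(\fa^k\fb^t)$ is the annihilator of all
$k$-relations in $E$. \emph{Condition $(*)$} for $\fa^k\fb^t$ is the equality
$\tau_k=\ttau_k$.
\end{dfn}

We abbreviate
$$\fc_q=\fa^{(l-1)q}\fb^{\lceil tq\rceil}.$$
Thus $(l-1)$-relations are defined by the ideals $\fc_q$, and $l$-relations
by the ideals $\fa^q\fc_q$. The following facts are standard.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] The ideal $\ttau_k$ kills every $k$-relation in every module.
\item[(2)] We have $\tau_{l-1}\fa\subseteq\tau_l\subseteq\tau_{l-1}$, and
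likewise for $\ttau$.
\item[(3)] If $w$ is an $(l-1)$-relation, then $\ttau_{l-1}\fc_qw^q=0$ for
all $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z\in M$ be a $k$-relation with $cz\ne0$. The cyclic module $Rcz$
maps onto some $R/\fm\subseteq E$, and this map extends to $f\colon M\to E$.
Then $f(z)$ is a $k$-relation with $cf(z)\ne0$, so $c\notin\ttau_k$.

(2) If $z$ is an $l$-relation and $a\in\fa$, then $az$ is an
$(l-1)$-relation, because $a^q\in\fa^q$. Also, every $(l-1)$-relation is an
$l$-relation.

(3) Let $x\in\fc_q$. Then $(xw^q)^{q'}=x^{q'}w^{qq'}$ and
$x^{q'}\in\fc_{qq'}$ for every power $q'$ of $p$. Hence $xw^q$ is again an
$(l-1)$-relation, and (1) applies.
\end{proof}

\section{A construction of tight closure relations}

In this section and the next, $J=(a_1,\dots,a_l)$ is a reduction of $\fa$.
This means that $J\subseteq\fa$ and $\fa^{r+1}=J\fa^r$ for some $r$. Fix
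$h\in\fa^r\cap R^\circ$.

The key lemma is the following. Its main case is $L=R$ and $v=1$, where (1)
reads $\Ann(z)=\Ann(w)J$.

\begin{lem}\label{key}
Let $v\in L$ and $w\in M$ be elements of $R$-modules. Let
$w_i\in M^{\oplus l}$ have $w$ in the $i$th place and zeros elsewhere. Put
$$N=(L\oplus M^{\oplus l})\Big/\sum_{i=1}^lR\,(a_iv,-w_i),$$
and let $z\in N$ be the class of $(v,0)$. Then for $c,d\in R$ and any $q$:
\begin{enumerate}
\item[(1)] $cz=0$ if and only if $cv\in\Ann(w)Jv$;
\item[(2)] if $d\fc_qw^q=0$, then $dh\fa^q\fc_qz^q=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equation $(cv,0)=\sum_ir_i(a_iv,-w_i)$ says that $cv=\sum_ir_ia_iv$
and that $r_iw=0$ for every $i$.

(2) The element $a_iz$ is the image of $w$ under the $i$th natural map
$M\to N$, so $d\fc_qa_i^qz^q=0$. Every monomial of degree $lq$ in
$a_1,\dots,a_l$ is divisible by some $a_i^q$, whence
$$h\fa^{lq}\subseteq\fa^{r+lq}\subseteq J^{lq}
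  \subseteq(a_1^q,\dots,a_l^q)\,\fa^{(l-1)q}.$$
Multiplying by $\fb^{\lceil tq\rceil}$ gives
$h\fa^q\fc_q\subseteq(a_1^q,\dots,a_l^q)\fc_q$, and (2) follows.
\end{proof}

\section{Skoda's theorem}

By Lemma \ref{basic} (2), only the inclusion $\subseteq$ has to be proved in
each of the two theorems below. The first is \cite[Theorem 4.1]{HT}.

\begin{thm}\label{complete}
Let $(R,\fm)$ be a complete local ring, and suppose that $\fa$ has a
reduction with $l$ generators. Then
$$\tau(\fa^l\fb^t)=\tau(\fa^{l-1}\fb^t)\fa.$$
\end{thm}

\begin{proof}
Let $\mathcal I$ be the set of ideals $\Ann(w)$, where $w$ is an
$(l-1)$-relation in a finitely generated module. The intersection of these
ideals is $\tau_{l-1}$. Given such a $w$, Lemma \ref{key} with $L=R$ and
$v=1$ produces an $l$-relation, in a finitely generated module, whose
annihilator is $\Ann(w)J$. Hence
\begin{equation}\label{each}
\tau_l\subseteq I\fa\quad\text{for every }I\in\mathcal I.
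\end{equation}

Direct sums show that $\mathcal I$ is closed under finite intersections.
Since $R/\fm^n$ is Artinian, there is therefore $I_n\in\mathcal I$ with
$I_n\subseteq I+\fm^n$ for all $I\in\mathcal I$. In particular
$I_k\subseteq I_{k+1}+\fm^k$, so any $x_n\in I_n$ begins a sequence
$(x_k)_{k\ge n}$ with $x_k\in I_k$ and $x_{k+1}-x_k\in\fm^k$. Its limit $x$
satisfies $x-x_k\in\fm^k$, and so lies in $I+\fm^k$ for all
$I\in\mathcal I$ and $k\ge n$. By Krull's intersection theorem,
$x\in\tau_{l-1}$. Thus $I_n\subseteq\tau_{l-1}+\fm^n$.

Now \eqref{each} gives $\tau_l\subseteq\tau_{l-1}\fa+\fm^n$ for all $n$, and
Krull's theorem finishes the proof.
\end{proof}

When $R$ is F-finite, a direct product takes the place of the limit.

\begin{thm}\label{finite}
Let $R$ be F-finite, not necessarily local, and suppose that $\fa$ has a
reduction with $l$ generators. Then
$$\ttau(\fa^l\fb^t)=\ttau(\fa^{l-1}\fb^t)\fa.$$
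\end{thm}

\begin{proof}
Put $I=\ttau_{l-1}$. Let $W$ be the set of $(l-1)$-relations in $E$, and let
$$w=(x)_{x\in W}\in M=\prod_{x\in W}E.$$
Then $\Ann(w)=I$ by definition. As $R^{1/q}$ is finitely presented,
$\F^e(M)=\prod_{x\in W}\F^e(E)$. So Lemma \ref{basic} (3), applied to each
coordinate, gives
\begin{equation}\label{product}
I\fc_qw^q=0\quad\text{for all }q.
\end{equation}

The total quotient ring $Q=(R^\circ)^{-1}R$ is a finite product of fields, so
$IQ=vQ$ for an idempotent $v\in Q$. Write $v=u/s$ with $u\in I$ and
$s\in R^\circ$. Apply Lemma \ref{key} to $v\in L=Q$ and $w\in M$, obtaining
$z\in N$. We have $(s-u)v=s(1-v)v=0$. The natural isomorphism
$\F^e(Q)\cong Q$, $x^{1/q}\otimes y\mapsto xy^q$, sends $1\otimes v$ to $v$.
Hence $s-u$ kills $1\otimes v$, and so it kills its image $z^q$ in $\F^e(N)$.
By \eqref{product} and Lemma \ref{key} (2),
$$sh\fa^q\fc_qz^q=uh\fa^q\fc_qz^q=0\quad\text{for all }q.$$
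Since $sh\in R^\circ$, the element $z$ is an $l$-relation.

Let $c\in\ttau_l$. Then $cz=0$ by Lemma \ref{basic} (1), so $cv=c'v$ for some
$c'\in IJ$ by Lemma \ref{key} (1). Both $c$ and $c'$ lie in $I$, by
Lemma \ref{basic} (2), and multiplication by $v$ is the identity on $I$.
Therefore $c=c'\in I\fa$.
\end{proof}

\begin{rmk}
The existence theorem for test elements implies that $I$ meets $R^\circ$, so
that in fact $v=1$. The idempotent is there so that we do not need to know
this.
\end{rmk}

The next statement contains \cite[Theorem 4.2]{HT}, which assumes in addition
that $R$ is local and that $(*)$ holds for $\fa^{l-1}\fb^t$.

\begin{cor}
In the situation of Theorem \ref{finite}, suppose that condition $(*)$ holds
for $\fa^l\fb^t$. Then $\tau(\fa^l\fb^t)=\tau(\fa^{l-1}\fb^t)\fa$.
\end{cor}

\begin{proof}
By Theorem \ref{finite} and Lemma \ref{basic} (1) and (2),
$$\tau_l=\ttau_l=\ttau_{l-1}\fa\subseteq\tau_{l-1}\fa\subseteq\tau_l,$$
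so equality holds throughout.
\end{proof}

\section{The description by maps $R^{1/q}\to R$}

Adjoining solutions of linear equations also gives \cite[Lemma 2.1]{HT}
without duality and without a local hypothesis. We take $k=0$ in
Definition \ref{def}, so that $\tau_0=\tau(\fb^t)$ and
$\ttau_0=\ttau(\fb^t)$. For each $e$, choose generators $x^{(e)}_i$ of
$\fb^{\lceil tq\rceil}$. For $d\in R^\circ$ and $e_0\ge0$, put
$$T(d,e_0)=\sum_{e\ge e_0}\sum_i
 \bigl\{\phi\bigl((dx_i^{(e)})^{1/q}\bigr):\phi\in\Hom_R(R^{1/q},R)\bigr\}.$$
This is also the sum of all the ideals
$\phi((d\fb^{\lceil tq\rceil})^{1/q})$ with $e\ge e_0$, because $\phi$ may be
composed with multiplication by any element of $R^{1/q}$. We say that $d$
\emph{tests} a module if $d\fb^{\lceil tq\rceil}z^q=0$ for all $q$ and all
$0$-relations $z$ in that module. A $\fb^t$-test element is one that tests
all finitely generated modules.

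\begin{prop}\label{maps}
Let $R$ be F-finite. Then
$$\ttau(\fb^t)=\bigcap_{d\in R^\circ,\ e_0\ge0}T(d,e_0).$$
Moreover, $\ttau(\fb^t)=T(d,0)$ if $d$ tests $E$, or if $d$ is a
$\fb^t$-test element and condition $(*)$ holds for $\fb^t$.
\end{prop}

\begin{proof}
Fix $d$ and $e_0$, and consider the following condition on an element $z$ of
a module $M$:
\begin{equation}\label{system}
(dx_i^{(e)})^{1/q}\otimes z=0\ \text{ in }R^{1/q}\otimes_RM
\quad\text{for all }e\ge e_0\text{ and all }i.
\end{equation}
Applying $\phi\otimes1$ shows that $T(d,e_0)$ kills every such $z$. We
construct one such $z$ that is killed by nothing else.

For each pair $(e,i)$, choose a presentation $R^{1/q}=R^n/AR^m$ in which the
first basis vector represents $y=(dx_i^{(e)})^{1/q}$. Then $y\otimes z=0$ if
and only if the system $A\xi=(z,0,\dots,0)^{\mathsf T}$ has a solution
$\xi\in M^m$. Let $M$ be generated by a symbol $z$ and a separate vector of
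symbols $\xi$ for each $(e,i)$, subject only to these systems. Then
\eqref{system} holds. If $cz=0$, this equation is a finite linear combination
of the defining equations in which all the $\xi$ cancel. So $c$ is a finite
sum of first entries $\lambda_1$ of row vectors $\lambda$ with $\lambda A=0$,
for various $(e,i)$. Such a $\lambda$ defines a map $\phi\colon R^{1/q}\to R$
with $\phi(y)=\lambda_1$. Hence $\Ann(z)=T(d,e_0)$.

The $0$-relations are the elements satisfying \eqref{system} for some $d$ and
$e_0$, so the first assertion follows from Lemma \ref{basic} (1). In
particular $\ttau_0\subseteq T(d,0)$. Conversely, $T(d,0)$ kills the
$0$-relations in every module that $d$ tests. It therefore lies in $\ttau_0$
if $d$ tests $E$, and in $\tau_0$ if $d$ is a $\fb^t$-test element.
\end{proof}

\begin{rmk}
The first assertion is the equivalence of (i) and (ii) in
\cite[Lemma 2.1]{HT}, and the second is the equivalence with (iii) and
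(iii)$'$. In the arXiv version of \cite{HT}, condition $(*)$ is invoked in the
proof of that lemma but not listed in its statement. To drop it from the
second assertion one would have to show that every test element lies in
$\ttau(R)$, since $d\in T(d,0)$ when $\fb=R$. We make no such claim.

The module above is a variant of the Auslander transpose, and the criterion
for $y\otimes z=0$ is classical. For the related description of test ideals
of module closures as trace ideals, see \cite{PR}.
\end{rmk}

\end{document}
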